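\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}

\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arcosh}{arcosh}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

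\begin{document}

\title{Strongly hyperbolic metrics come from $\CAT(-1)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a non-elementary group acting geometrically on some proper $\CAT(-1)$ space. We prove that every invariant strongly hyperbolic metric on $\Gamma$ that is quasi-isometric to a word metric is, up to scale and bounded error, the orbit metric of a geometric action on a proper $\CAT(-1)$ space. This determines, up to scale, all marked length spectra of such actions.

In particular, the length spectrum of every strongly hyperbolic filling geodesic current is that of a negatively curved space, which answers a question of Jyothis and Mart\'inez-Granado. We also show that every geodesic current is a limit of length spectra of negatively curved Riemannian metrics on ball bundles over the surface.
\end{abstract}

\maketitle

\section{Introduction}

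Let $\Gamma$ be a non-elementary hyperbolic group, and let $D(\Gamma)$ be the set of left-invariant Gromov hyperbolic pseudometrics on $\Gamma$ that are quasi-isometric to a word metric. Its quotient by scaling and bounded error is the space $\cD(\Gamma)$ of \emph{metric structures}~\cite{Fur02,OR23}. A metric structure is determined by its marked length spectrum up to scale. Word metrics, random walks, Anosov representations and, for surface groups, filling geodesic currents all give points of $\cD(\Gamma)$. This paper determines which points come from spaces of negative curvature.

There is a known necessary condition. Following Nica and \v{S}pakula~\cite{NS16}, a pseudometric $d$ is \emph{strongly hyperbolic} if, for some $\eps>0$ and all $x,y,z,w$,
\begin{equation}\label{eq:sh}
e^{\frac\eps2(d(x,z)+d(y,w))}\le e^{\frac\eps2(d(x,y)+d(z,w))}+e^{\frac\eps2(d(x,w)+d(y,z))}.
\end{equation}
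Every $\CAT(-\kappa)$ space with $\kappa>0$ is strongly hyperbolic~\cite[Theorem~5.1]{NS16}. The notion was introduced as a substitute for negative curvature, and it includes metrics with no visible curvature bound, such as the Green metrics of random walks.

For a closed surface $S$ of genus at least two, Jyothis and Mart\'inez-Granado~\cite{JMG26} found a large gap between the two notions. They show that strongly hyperbolic currents are dense in the space of geodesic currents, while the currents of non-positively curved metrics on $S$ are not. They construct a dense family of strongly hyperbolic currents whose dual metrics are not $\CAT(0)$. At the end of~\cite[Section~5]{JMG26} they ask whether these metrics are at least roughly isometric to orbit metrics of proper cobounded actions on $\CAT(0)$ spaces. We show that the gap closes completely once the space is allowed to vary.

\subsection{Realization of strongly hyperbolic metrics}

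An action is \emph{geometric} if it is isometric, proper and cocompact. Suppose that $\Gamma$ acts geometrically on a proper $\CAT(-1)$ space $X$. A \emph{potential} is a positive H\"older function on the space of parametrized geodesic lines of $X$ that is invariant under $\Gamma$ and under reversal. It \emph{represents} $d\in D(\Gamma)$ if its integrals along geodesic segments agree with $d$ up to bounded error (Definition~\ref{def:potential}).

\begin{mainthm}\label{main:realization}
Let $\Gamma$ be a non-elementary group acting geometrically on a proper $\CAT(-1)$ space $X$. For $d\in D(\Gamma)$, the following are equivalent.
\begin{enumerate}
\item $d$ is at bounded distance from a strongly hyperbolic pseudometric in $D(\Gamma)$.
\item $d$ is represented by a potential.
\item For some $\kappa>0$ there are a geometric action of $\Gamma$ on a proper $\CAT(-\kappa)$ space $Z$ and a point $z\in Z$ such that
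\[
\sup_{g,h\in\Gamma}\,|d_Z(gz,hz)-d(g,h)|<\infty .
\]
\end{enumerate}
\end{mainthm}

See Section~\ref{sec:realization} for the proof. The theorem applies to free groups, surface groups and the fundamental groups of all closed negatively curved manifolds, including those with property~(T). Its hypothesis is the weakest possible, since (3) implies it. It is also a real restriction: a recent preprint~\cite{OAI26} constructs a hyperbolic group with no geometric $\CAT(0)$ action.

The implication $(1)\Rightarrow(2)$ is a form of Ledrappier's correspondence~\cite{Led95,CMGR26}. The new statement is $(2)\Rightarrow(3)$. Since every potential represents some $d$, it says that the marked length spectra of geometric actions of $\Gamma$ on negatively curved spaces are exactly the periods of potentials. In particular these spectra form a convex cone. By~\cite{Sam14}, for a surface group this cone contains the Hilbert length spectrum of every Hitchin representation.

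\begin{maincor}\label{main:currents}
Let $\mu$ be a strongly hyperbolic filling geodesic current on $S$, with dual pseudometric $d_\mu$. For some $\kappa>0$, the group $\pi_1(S)$ acts geometrically on a proper $\CAT(-\kappa)$ space with an orbit metric at bounded distance from $d_\mu$. The translation length of each $g\in\pi_1(S)$ is the intersection number $i(\mu,g)$.
\end{maincor}

This answers the question of~\cite{JMG26} affirmatively.

We compare Theorem~\ref{main:realization} with earlier work. Bonk and Schramm~\cite{BS00} embed hyperbolic spaces of bounded growth in some $\HH^n$, up to scale and bounded error, but not equivariantly. Cantrell, Mart\'inez-Granado and Reyes~\cite{CMGR26} realize metric structures by time changes of the geodesic flow, with no curvature conclusion. Monod and Py~\cite{MP14} obtain proper $\CAT(-1)$ spaces as convex hulls in infinite-dimensional hyperbolic space, with length spectra proportional to real hyperbolic ones. We borrow from them the idea of looking for a locally compact convex set inside an infinite-dimensional space. Duchesne and Simon~\cite{DS26} study actions on infinite-dimensional hyperbolic spaces in general, and raise related questions on strong hyperbolicity and the $\CAT(-1)$ condition.

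Our space $Z$ is a convex subset of $X\times B$, where $B$ is a ball in infinite-dimensional hyperbolic space and the length element is
\begin{equation}\label{eq:twisted}
\sqrt{e^{2U(x,q)}|dx|^2+|dq|^2}.
\end{equation}
This metric is negatively curved if $U$ is uniformly convex in $q$ and almost convex in $x$. We first choose a lift to $X\times B$ of each geodesic line of $X$. Requiring the lifts to be geodesics of the prescribed lengths fixes the value and the $q$-gradient of $U$ along them. The main work is to choose the lifts so that these data are compatible with convexity, however much the potential oscillates. We then define $U$ as a supremum of paraboloids, as in Whitney extension problems for convex functions (see e.g.~\cite{AM17}).

\subsection{Density of negatively curved metrics}

Green metrics are strongly hyperbolic~\cite{NS16} and dense in $\cD(\Gamma)$~\cite[Theorem~E]{CMGR26}. Theorem~\ref{main:realization} therefore gives the following.

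\begin{maincor}\label{main:dense}
For a non-elementary hyperbolic group $\Gamma$, the set of metric structures induced by geometric actions on proper $\CAT(-1)$ spaces is either empty or dense in $\cD(\Gamma)$.
\end{maincor}

The spaces in Theorem~\ref{main:realization} may have infinite dimension. For approximation, smooth manifolds suffice.

\begin{mainthm}\label{main:riemannian}
Let $M$ be a closed negatively curved Riemannian manifold whose fundamental group $\Gamma$ is residually finite. Consider the smooth Riemannian metrics with negative sectional curvature and convex boundary on closed ball bundles over $M$, of all finite ranks. The metric structures that they induce are dense in $\cD(\Gamma)$.
\end{mainthm}

See Section~\ref{sec:riemannian} for the proof. Filling currents are dense among geodesic currents. So, for every current $\mu$ on $S$, the function $i(\mu,\cdot)$ is a pointwise limit of marked length spectra of negatively curved ball bundles over $S$. Hamenst\"adt asserted such a density statement for metrics on $S$ itself~\cite[Lemma~2.8]{Ham99}, and it is this assertion that~\cite{JMG26} refutes. By Theorem~\ref{main:riemannian}, it becomes true when the dimension is allowed to grow.

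\subsection{An application to random walks}

The hitting measure of a finitely supported non-degenerate random walk on a cocompact Fuchsian group is singular with respect to Lebesgue measure~\cite{Ben26,KT26}. No such theorem holds for general $\CAT(-1)$ spaces.

\begin{maincor}\label{main:walks}
Let $\Gamma$ be as in Theorem~\ref{main:realization}. For every finitely supported symmetric generating probability measure on $\Gamma$, there is a geometric action on a proper $\CAT(-1)$ space whose Patterson--Sullivan measure is equivalent to the hitting measure of the random walk.
\end{maincor}

\subsection{Organization}

Section~\ref{sec:background} collects background. Section~\ref{sec:twisted} proves a curvature bound for the metrics~\eqref{eq:twisted} and finds a proper convex core. Section~\ref{sec:lifts} constructs the lifts. Section~\ref{sec:realization} proves Theorem~\ref{main:realization} and Corollaries~\ref{main:currents} and~\ref{main:walks}. Section~\ref{sec:riemannian} proves Theorem~\ref{main:riemannian}.

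\section{Background}\label{sec:background}

Throughout, $\Gamma$ is non-elementary and acts geometrically on a proper $\CAT(-1)$ space $X$ with base point $o$. The letter $C$ denotes constants that may change from line to line.

\subsection{Semiconvex functions}

A continuous function $h$ on a geodesic space is \emph{$a$-semiconvex} if $h''\ge -a$, in the sense of distributions, along unit speed geodesics. If $r$ is the distance to a closed convex subset of a complete $\CAT(-1)$ space, then along unit speed geodesics~\cite{AB03}
\begin{equation}\label{eq:sinh}
(\sinh r)''\ge\sinh r .
\end{equation}
In a singular space, the negative of a distance function need not be semiconvex. We use the following substitute.

\begin{lemma}\label{lem:soft}
Let $\Gamma$ act isometrically, metrically properly and coboundedly on a $\CAT(0)$ space $Y$. There are constants $N,C$ and an equivariant family of $N$-Lipschitz functions $\beta_x\colon Y\to\R$, $x\in Y$, such that $-\beta_x$ is $N^2$-semiconvex and $|\beta_x-d_Y(x,\cdot)|\le C$.
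\end{lemma}

\begin{proof}
Fix $x_0\in Y$, take $N-1$ larger than the exponential growth rate of its orbit, and put
\[
\beta_x(x')=\log\sum_{g\in\Gamma}\exp\bigl(d_Y(x,gx_0)-Nd_Y(x',gx_0)\bigr).
\]
The triangle inequality gives $\beta_x\le d_Y(x,\cdot)+C$. An orbit point close to $x'$ gives the lower bound. Along a geodesic, each exponent is a concave $N$-Lipschitz function of $x'$. For a finite sum, the second derivative of the logarithm is a weighted mean of the second derivatives of the exponents, plus the weighted variance of their first derivatives. It is thus at most $N^2$. This bound and the Lipschitz bound pass to the limit.
\end{proof}

\subsection{Geodesic lines}

Let $\cG$ be the space of isometric embeddings $v\colon\R\to X$, with the metric
\[
\dist(v,v')=\int_\R d_X(v(s),v'(s))\,e^{-2|s|}\,ds .
\]
The action of $\Gamma$ on $\cG$ is geometric. We write $x_v=v(0)$, $v^s=v(\cdot+s)$ and $\bar v(s)=v(-s)$. H\"older conditions on $\cG$ are understood locally. Any two points of $X$ lie within a uniformly bounded distance of a common line.

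Let $T(v,v')\in[0,\infty]$ be the supremum of all $T\ge0$ such that $v'([-T,T])$ lies in the closed $1$-neighborhood of $v(\R)$. We put $T(v,v')=0$ if there is no such $T$. Two standard consequences of~\eqref{eq:sinh} are the following, where $T=T(v,v')$.
\begin{itemize}
\item[(G1)] If $T>0$, some $v_1\in\cG$ with the same image as $v$ satisfies $\dist(v_1,v')\le Ce^{-T}$.
\item[(G2)] If $T<\infty$, then $d_X(v'(s),v(\R))\ge|s|-T-C$ on one of the half-lines $\pm s\ge T$.
\end{itemize}
In (G1), $v_1(0)$ is the projection of $v'(0)$, and $d_X(v_1(s),v'(s))\le Ce^{|s|-T}$ for all $s$.

\subsection{From strongly hyperbolic metrics to potentials}

Fix an equivariant family $(\theta_g)_{g\in\Gamma}$ of non-negative, compactly supported Lipschitz functions on $X$ with $\sum_g\theta_g^2=1$. For $d\in D(\Gamma)$, put
\[
\hat d(x,x')=\sum_{g,h}\theta_g(x)^2\theta_h(x')^2\,d(g,h).
\]
This function is symmetric, invariant and Lipschitz, and $\hat d(go,ho)=d(g,h)+O(1)$. The pseudometric $d$ is roughly geodesic~\cite[Theorem~2.2]{BHM11}. So the Morse lemma gives
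\begin{equation}\label{eq:additive}
\hat d(x,x'')=\hat d(x,x')+\hat d(x',x'')+O(1)\qquad\text{for }x'\in[x,x''].
\end{equation}

\begin{definition}\label{def:potential}
A \emph{potential} is a $\Gamma$-invariant H\"older function $f\colon\cG\to(0,\infty)$ with $f(\bar v)=f(v)$. It \emph{represents} $d$ if, uniformly in $v\in\cG$ and $R\ge0$,
\begin{equation}\label{eq:represents}
\int_0^Rf(v^s)\,ds=\hat d(v(0),v(R))+O(1).
\end{equation}
\end{definition}

Every potential represents some $d\in D(\Gamma)$. To define $d(g,h)$ for $g\ne h$, integrate $f$ along a segment of a line with endpoints near $go$ and $ho$, and add a large constant; compare~\cite{CMGR26}.

\begin{lemma}\label{lem:potential}
Every strongly hyperbolic $d\in D(\Gamma)$ is represented by a potential.
\end{lemma}

\begin{proof}
Take logarithms in~\eqref{eq:sh} and average against the functions $\theta_g^2$. This gives $a>0$ such that, whenever $d_X(x,x'),d_X(z,z')\le r$,
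\[
|\hat d(x,z)-\hat d(x,z')-\hat d(x',z)+\hat d(x',z')|\le C_r\,e^{-a\,d_X(x,z)}.
\]
Hence the limit
\[
H_v(s)=\tfrac12\lim_{R\to\infty}\bigl[\hat d(v(-R),v(s))-\hat d(v(-R),v(0))+\hat d(v(R),v(0))-\hat d(v(R),v(s))\bigr]
\]
exists. For $|s|\le1$, the $R$-th approximant is within $Ce^{-aR}$ of the limit and is $Ce^{2R}$-Lipschitz in $v$. So $f_0(v)=\frac12(H_v(1)-H_v(-1))$ is H\"older. It is invariant under $\Gamma$ and under reversal. We have $f_0(v^s)=\frac12(H_v(s+1)-H_v(s-1))$, and $H_v(s)=\hat d(v(0),v(s))+O(1)$ for $s\ge0$ by~\eqref{eq:additive}. Thus $f_0$ satisfies~\eqref{eq:represents}. The average of $f_0(v^s)$ over a long symmetric interval still satisfies~\eqref{eq:represents}, and it is positive.
\end{proof}

\subsection{Minimal discs}

We use the following facts. For (1) and the subharmonicity in (2) see~\cite[Theorem~8]{LS19}. The inequality in (2) is due to Mese~\cite{Mes01}, and (3) is~\cite[Theorem~1.5]{LS20}.

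\begin{theorem}\label{thm:disc}
For every rectifiable Jordan curve in $X$ there is a continuous map $w\colon\overline\DD\to X$, whose boundary values parametrize the curve weakly monotonically, with these properties.
\begin{enumerate}
\item In $\DD$, the map $w$ is harmonic, locally Lipschitz and conformal. That is, at almost every point its metric differential is $\lambda$ times the Euclidean norm, for a function $\lambda\ge0$.
\item The function $\log\lambda$ can be taken subharmonic, and $\Delta\log\lambda\ge\lambda^2$.
\item If $\alpha\colon X\to\R$ is Lipschitz and $a$-semiconvex, then $\Delta(\alpha\circ w)\ge-2a\lambda^2$. Also, the distance between two harmonic maps $\DD\to X$ is subharmonic.
\end{enumerate}
\end{theorem}

We call $X$ \emph{thick} if every Lipschitz loop is a uniform limit of injective Lipschitz loops, each with speed bounded away from zero, whose speeds converge in $L^1$ to that of the given loop. We can always arrange this. Let $\mathbb B^3$ be a closed unit ball in $\HH^3$, and consider the warped product $\mathbb B^3\times_{\cosh}X$, where the warping function is $\cosh$ of the distance to the center. This space is proper and $\CAT(-1)$~\cite{AB04}. It contains $X$ as a convex subset, and $\Gamma$ acts on it geometrically. It is thick, because the $\mathbb B^3$-component of a loop can be approximated in $W^{1,1}$ by smoothly embedded loops.

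\section{Twisted products are negatively curved}\label{sec:twisted}

Let $B$ be a closed ball in a real hyperbolic space $\HH$ of finite or infinite dimension. Fix $c\ge1$. We consider families of functions on $X\times B$ of the form
\begin{equation}\label{eq:family}
U_i(x,q)=\alpha_i(x)+\tfrac c2\,d_\HH(q,p_i)^2,
\end{equation}
where $p_i\in B$ and each $\alpha_i$ is $1$-Lipschitz and $\frac14$-semiconvex.

\begin{definition}
The family~\eqref{eq:family} is \emph{admissible} if $U=\sup_iU_i$ is bounded, and if for each compact $K\subset X$ there is a subfamily, with the same supremum on $K\times B$, whose points $p_i$ lie in a compact set. We write $Z_U$ for $X\times B$ with the length metric~\eqref{eq:twisted}.
\end{definition}

The space $Z_U$ is bi-Lipschitz to the product, so it is complete. By the Arzel\`a--Ascoli theorem, $U$ is a uniform limit on $K\times B$ of maxima of finite subfamilies.

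\subsection{The smooth case}

For $\eta>0$, the \emph{regularized maximum} of numbers $t_i$ is the expectation of $\max_i(t_i+h_i)$, where the $h_i$ are independent with a smooth even density supported in $[-\eta/2,\eta/2]$. It is a smooth convex function lying between $\max t_i$ and $\max t_i+\eta$. Its partial derivatives are non-negative and sum to $1$. The $i$-th one vanishes when $t_i<\max_jt_j-\eta$.

The next lemma is a variant of the warped product construction of Bishop and O'Neill~\cite{BO69}.

\begin{lemma}\label{lem:smooth}
Let $\HH$ be finite-dimensional, let $\Sigma$ be a simply connected Riemannian manifold of dimension at least two, and let $0<\kappa\le1$. Let $\Psi_i=A_i+\frac c2d_\HH(\cdot,p_i)^2$, where $p_i\in B$ and $A_i\in C^\infty(\Sigma)$. Assume that locally only finitely many $A_i$ exceed any given constant, and that
\begin{equation}\label{eq:smooth}
\nabla^2A_i(e_1,e_1)+\nabla^2A_i(e_2,e_2)-\sec_\Sigma(e_1,e_2)\ge\kappa e^{2\Psi_i}\qquad\text{on }\Sigma\times B
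\end{equation}
for all orthonormal $e_1,e_2$. Let $\Psi$ be the regularized maximum of the $\Psi_i$, and assume that the metric $e^{2\Psi}g_\Sigma+g_\HH$ on $\Sigma\times\HH$ is complete. Then $\Sigma\times B$ is convex, has sectional curvature at most $-\kappa e^{-4\eta}$, and is $\CAT(-\kappa e^{-4\eta})$.
\end{lemma}

\begin{proof}
The slices $\{\zeta\}\times\HH$ are totally geodesic, and the slices $\Sigma\times\{q\}$ are umbilic. For vector fields $e$ on $\Sigma$ and $w$ on $\HH$, the covariant derivative of $w$ along $e$ is $(w\Psi)e$. Below, gradients and Hessians of $\Psi$ refer to the product metric. The curvature tensor satisfies $R(w,w')e=0$ and
\[
R(e,w)w'=-\bigl(\nabla^2\Psi(w,w')+(w\Psi)(w'\Psi)\bigr)e,\qquad
R(e_1,e_2)w=(e_1w\Psi)e_2-(e_2w\Psi)e_1 .
\]
A dense set of tangent planes is spanned by vectors $a_j=e_j+w_j$, $j=1,2$, with $e_1,e_2$ orthonormal for $g_\Sigma$. For such a plane,
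\[
|a_1\wedge a_2|^2=|w_1\wedge w_2|^2+e^{2\Psi}\bigl(e^{2\Psi}+|w_1|^2+|w_2|^2\bigr).
\]
Combine the formulas above with the Gauss equation and the formula for a conformal change of metric. We get $-\sec(a_1,a_2)\,|a_1\wedge a_2|^2=|w_1\wedge w_2|^2+e^{2\Psi}P$, where
\[
P=\sum_j\nabla^2\Psi(a_j,a_j)-\sec_\Sigma(e_1,e_2)+\sum_j(w_j\Psi)^2+|\nabla_\Sigma^\perp\Psi|^2+e^{2\Psi}|\nabla_\HH\Psi|^2 .
\]
Here $\nabla_\Sigma^\perp\Psi$ is the part of $\nabla_\Sigma\Psi$ orthogonal to $e_1$ and $e_2$.

The Hessian of $\Psi$ dominates a convex combination of the Hessians of those $\Psi_i$ with $\Psi_i\ge\Psi-2\eta$. The Hessian of $\frac c2d_\HH(\cdot,p_i)^2$ dominates $g_\HH$. So~\eqref{eq:smooth} gives $P\ge0$ everywhere, and
\[
P\ge\kappa e^{-4\eta}e^{2\Psi}+|w_1|^2+|w_2|^2\qquad\text{on }\Sigma\times B .
\]
Thus $\Sigma\times\HH$ is a Hadamard manifold with the stated curvature bound on $\Sigma\times B$. The projection $\HH\to B$ does not increase any $\Psi_i$. It therefore gives a $1$-Lipschitz retraction onto $\Sigma\times B$, so this set is convex.
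\end{proof}

\subsection{The singular case}

We reduce to Lemma~\ref{lem:smooth} by means of minimal discs. This is the method used by Lytchak and Stadler for conformal changes~\cite{LS19,LS20}.

\begin{proposition}\label{prop:cat}
If $X$ is thick and the family is admissible, then $Z_U$ is $\CAT(-\kappa)$ for $\kappa=\min\{1,\frac12e^{-2\sup U}\}$.
\end{proposition}

\begin{proof}
Since $Z_U$ is a complete length space, it suffices to check the four-point condition~\cite[II.1.11]{BH99}. Fix $z_1,\dots,z_4\in Z_U$ and $\eta>0$. Choose a Lipschitz loop $(x(t),q(t))$ with four marked points at distance less than $\eta$ from the $z_j$, and whose four arcs have length less than $d(z_j,z_{j+1})+\eta$. By polygonal approximation, we may assume that $q$ lies in a finite-dimensional subspace of $\HH$. By thickness and a reparametrization, we may assume that $x$ is injective and has constant speed. Let $w$ and $\lambda$ be given by Theorem~\ref{thm:disc} for the curve $x$.

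For a primitive $n$-th root of unity $\xi=e^{2\pi i/n}$, the function $\sum_{j=1}^n d_X(w(\xi^j\zeta),w(\xi^{j+1}\zeta))$ is subharmonic in $\zeta$. By the maximum principle, the loops $w|_{|\zeta|=r}$ are no longer than $x$. As $r\to1$, their lengths therefore converge to that of $x$, and suitable constant speed parametrizations converge uniformly to $x$. So we may replace $x$ by such a loop with $r<1$, keeping the inequalities above. We choose $r$ so that $w$ stretches the circle $|\zeta|=r$ by the factor $\lambda$ at almost every point. Our loop is then the image under $w\times\mathrm{id}$ of a Lipschitz loop $\sigma$ in $\{|\zeta|=r\}\times B$.

Choose finitely many indices $i$ with $\max U_i\ge U-\eta$ on $w(\overline\DD)\times B$. Let $B_0$ be the intersection of $B$ with a finite-dimensional subspace containing the center of $B$, the loop $q$ and these points $p_i$. Put $A_i=\log\lambda+\alpha_i\circ w$. By Theorem~\ref{thm:disc}, for all $q\in B$,
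\[
\Delta A_i\ge\tfrac12\lambda^2\ge\kappa\exp\bigl(2A_i+c\,d_\HH(q,p_i)^2\bigr).
\]
Fix $r<r'<1$ and let $\Sigma$ be the flat disc $|\zeta|<r'$. Let $A_i^\eps$ be radial mollifications of $A_i$ on $\Sigma$. They satisfy the same inequality, by Jensen's inequality. Since $A_i$ is subharmonic, they decrease to $A_i$ as $\eps\to0$. Add one more function $A_*=-\log(r'^2-|\zeta|^2)-C$, with any $p_*\in B_0$. For large $C$ it satisfies~\eqref{eq:smooth} and does not affect the regularized maximum $\Psi$ over $|\zeta|\le r$. It also makes the metric complete. By Lemma~\ref{lem:smooth}, $\Sigma\times B_0$ is $\CAT(-\kappa e^{-4\eta})$.

We have $\Psi\ge\log\lambda+U\circ(w\times\mathrm{id})-\eta$, so the map $w\times\mathrm{id}\colon\Sigma\times B_0\to Z_U$ is $e^\eta$-Lipschitz. By dominated convergence, for small $\eps$ each of the four arcs of $\sigma$ has length at most $e^\eta(d(z_j,z_{j+1})+\eta)$. Up to errors tending to $0$ with $\eta$, the marked points of $\sigma$ thus form a quadrilateral with the same sides as $z_1,\dots,z_4$ and with diagonals at least as long. Apply the four-point condition to them and let $\eta\to0$.
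\end{proof}

\subsection{A proper convex core}

\begin{proposition}\label{prop:core}
In Proposition~\ref{prop:cat}, suppose that $\Gamma$ acts isometrically on $B$ and that $U$ is invariant under the diagonal action. Then the closed convex hull of an orbit in $Z_U$ is proper, and $\Gamma$ acts on it geometrically.
\end{proposition}

\begin{proof}
We first show that a finite set $F\subset Z_U$ has compact closed convex hull. Take a closed ball $\mathcal B\supset F$ of $Z_U$. It lies over a compact set $K\subset X$. Let $Q\subset B$ be a compact convex set containing the $B$-coordinates of $F$ and the points $p_i$ of the subfamily associated with $K$. Such a set exists by Mazur's theorem, applied in the Klein model. The projection $B\to Q$ does not increase $U$ over $K$, so it does not increase the length of curves in $\mathcal B$. By uniqueness of geodesics, the compact set $\mathcal B\cap(X\times Q)$ is convex.

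Now rescale $Z_U$ to be $\CAT(-1)$. The action is metrically proper, and the orbit $\Gamma z$ is $D$-dense for some $D$. Adding a constant to the function from Lemma~\ref{lem:soft}, we obtain a Lipschitz function $\beta\ge N^2+d(z,\cdot)$ with $\beta''\le N^2$. Let $Q_R$ be the closed convex hull of the orbit points within distance $R+D$ of $z$. It is compact. For $\eta>0$ put
\[
h=\sinh d(\cdot,Q_R)-\eta\beta .
\]
By~\eqref{eq:sinh} we have $h''\ge h$, so $\max\{h,0\}$ is convex. On the ball of radius $R$ about $z$ we have $d(\cdot,Q_R)\le D$. So if $R$ is large in terms of $\eta$, then $h<0$ wherever $R-1\le d(z,\cdot)\le R$. The function equal to $\max\{h,0\}$ on that ball and to $0$ outside it is then continuous and convex. It vanishes on $\Gamma z$, hence on the closed convex hull $Z$ of $\Gamma z$.

Any given bounded subset of $Z$ therefore lies within $O(\eta)$ of a compact set, for every $\eta>0$. So $Z$ is proper. The action on $Z$ is metrically proper and cobounded, hence geometric.
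\end{proof}

\section{Lifting the geodesic flow to a Hilbert space}\label{sec:lifts}

\subsection{Setup}

For $v\in\cG$, let $b_v(x)=\lim_{R\to\infty}\bigl(d_X(x,v(-R))-R\bigr)$. This Busemann function is convex and $1$-Lipschitz, with $b_v(v(s))=s$ and $b_v+b_{\bar v}\ge0$.

\begin{lemma}\label{lem:penalty}
There are $\delta\in(0,1)$ and an equivariant family of $1$-Lipschitz, $\frac18$-semiconvex functions $\pi_{v,\sigma}\colon X\to\R$, for $v\in\cG$ and $|\sigma|\le\delta$, such that:
\begin{enumerate}
\item $\pi_{v,\sigma}(x_v)=0$, and $\pi_{v,\sigma}(x)\ge0$ if $d_X(x,x_v)\le1$ and $b_v(x)=0$;
\item $\pi_{v,\sigma}(v(s))\le\sigma s-\delta\log\cosh s$ for all $s$;
\item $\pi_{v,\sigma}\le C-\delta\,d_X(x_v,\cdot)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $|\sigma'|\le1$ put $a=\sigma'b_v-\log\cosh b_v+2(b_v+b_{\bar v})$. This expression is non-decreasing in $b_v$ and in $b_{\bar v}$, so $a$ is $1$-semiconvex. It is also $6$-Lipschitz. Put $a_1=C_1-\beta_{x_v}$, with $\beta$ from Lemma~\ref{lem:soft} and a uniform constant $C_1$ such that $a\le a_1$ on the unit ball about $x_v$. Let $\xi$ be a smooth convex function with $\xi(t)=0$ for $t\le0$ and $\xi(t)=t-1$ for $t\ge2$.

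The expression $a-\xi(a-a_1)$ is non-decreasing in $a$ and in $a_1$, with bounded first and second derivatives. So it defines a Lipschitz semiconvex function on $X$, with uniform constants. This function is at most $\min\{a,a_1+1\}$, and it equals $a$ on the unit ball about $x_v$. Multiply it by a small $\delta$ and take $\sigma'=\sigma/\delta$.
\end{proof}

For the rest of this section, let $f$ be a potential representing $d\in D(\Gamma)$. Convolving $f$ along the flow with a wide, even, smooth, compactly supported probability density preserves~\eqref{eq:represents}. We may therefore assume that $f(v^s)$ is smooth in $s$ and that
\begin{equation}\label{eq:slow}
|\partial_s\log f(v^s)|\le\delta/20,\qquad|\partial_s^2\log f(v^s)|\le\delta/20 .
\end{equation}
Let $L=\max f$. Define the time-changed flow by $\phi_tv=v^s$, where $t=\int_0^sf(v^{s'})\,ds'$. We write $v[t]=x_{\phi_tv}$, and dots denote derivatives along $\phi_t$. For $g\in\Gamma$, let $t_v(g)$ be the time $t$ at which $v[t]$ is closest to $go$. Then
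\[
t_{\phi_av}(g)=t_v(g)-a,\qquad t_{\bar v}(g)=-t_v(g).
\]
Both $v[t]$ and $t_v(g)$ are H\"older in $v$. For the latter, this follows from the uniform convexity of $d_X(go,\cdot)^2$.

\begin{definition}
A \emph{lift} is an equivariant map $v\mapsto y_v$ from $\cG$ to a real Hilbert space with an orthogonal $\Gamma$-action, such that $y_{\bar v}=y_v$, the map $t\mapsto y_{\phi_tv}$ is smooth, and $y,\dot y,\ddot y$ are continuous on $\cG$.
\end{definition}

Lifts are bounded, by cocompactness. We want $\langle\ddot y_v,y_{v'}-y_v\rangle$ to be negative when $v$ and $v'$ are distinct lines through nearby points. We use one lift for lines that separate in bounded time, and another for lines that stay together for long.

\subsection{The coarse lift}

\begin{lemma}\label{lem:coarse}
For all $D\ge1$ and $\eta>0$ there is a lift $y\colon\cG\to\ell^2(\Gamma)$ such that:
\begin{enumerate}
\item $y$ and $\dot y$ are H\"older, and $|\dot y|,|\ddot y|,|\dddot y|\le\eta$;
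\item $\langle\ddot y_v,y_{v'}-y_v\rangle\le\eta$ for all $v,v'$;
\item $\langle\ddot y_v,y_{v'}-y_v\rangle\le-D$ if $d_X(x_v,x_{v'})\le D$ and $T(v,v')\le D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call the pairs in (3) \emph{special}. Put $r_{v'}(g)=\inf_s\hat d(go,v'(s))$. This depends only on the image of $v'$, and it is locally Lipschitz in $v'$.

Given $v$ and $v'$, let $\Lambda$ be the closed interval of times $t$ with $d_X(v[t],v'(\R))\le1$. If there are none, let $\Lambda$ consist of the time at which this distance is smallest. Let $t\notin\Lambda$, and let $t_0$ be the nearest point of $\Lambda$. Every geodesic from $v[t]$ to $v'(\R)$ passes uniformly close to $v[t_0]$. By~\eqref{eq:additive} and~\eqref{eq:represents}, there is thus $r=r(v,v')\ge0$ such that
\begin{equation}\label{eq:tree}
|r_{v'}(g)-r-\dist(t,\Lambda)|\le C\qquad\text{whenever }\theta_g(v[t])\ne0,
\end{equation}
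with $C$ independent of $v,v',t,g$. If $v'=v$, then $\Lambda=\R$. For a special pair, $r\le C_D$ and $\Lambda$ has an endpoint in $[-C_D,C_D]$. Indeed, \eqref{eq:tree} at $t=0$ bounds $r$ and $\dist(0,\Lambda)$, and if $\Lambda$ contained a long interval centered at $0$, then $T(v,v')$ would be large.

Let $\chi\colon\R\to[0,1]$ be smooth, even, equal to $1$ on $[-1,1]$, and supported in $[-2,2]$. For large $R$, let $P(r)=\max\{R^2-r,0\}^2/(2R^2)$. On $[0,\infty)$ we have $-1\le P'\le0$ and $P''\le R^{-2}$. Define
\[
\Theta_v(g)=\int\chi(t/R)\,\theta_g(v[t])^2\,dt,\qquad
Q(v,v')=\sum_g\ddot\Theta_v(g)\,P(r_{v'}(g)).
\]
Put $p(t)=P(r+\dist(t,\Lambda))$. By~\eqref{eq:tree} and integration by parts,
\[
Q(v,v')=R^{-2}\int\chi''(t/R)\,p(t)\,dt+O(1/R)=\int\chi(t/R)\,p''(dt)+O(1/R).
\]
The measure $p''$ is at most $R^{-2}dt$ plus an atom of mass $P'(r)\le0$ at each finite endpoint of $\Lambda$. So, for $R$ large in terms of $D$,
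\begin{equation}\label{eq:Q}
|Q(v,v)|\le\frac CR,\qquad Q\le\frac CR\ \text{ for all pairs},\qquad Q\le-\frac12\ \text{ for special pairs},
\end{equation}
where $C$ is independent of $R$. Fix such an $R$ with $8DC/R<\min\{\eta,1\}$.

For small $\tau>0$, put
\[
h_v(g)=\chi(\tau\,t_v(g))\,P(r_v(g)),\qquad y_v=4D\,\tau^{1/4}\,\Theta_v+\tau^{-1/4}\,h_v .
\]
Locally in $v$, only finitely many coordinates are non-zero. Hence $y$ is a lift, and $y,\dot y$ are H\"older. We now let $\tau\to0$. The vector $h_v$ has $O(1/\tau)$ non-zero coordinates, so its $j$-th derivative along $\phi_t$ has norm $O(\tau^{j-1/2})$. The vector $\Theta_v$ and its derivatives have norm $O(1)$. So the first three derivatives of $y$ have norm $O(\tau^{1/4})$, which gives (1). The same bounds give, uniformly in $v$ and $v'$,
\[
\langle\ddot y_v,y_{v'}\rangle=4D\langle\ddot\Theta_v,h_{v'}\rangle+O(\tau^{1/2})
=4D\,\chi(\tau\,t_{v'}(g_0))\,Q(v,v')+O(\tau^{1/2}).
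\]
Here $g_0$ is any element of the support of $\Theta_v$; we used that $t_{v'}$ varies by $O(1)$ on this support. For small $\tau$, the factor $\chi(\tau t_{v'}(g_0))$ equals $1$ if $v'=v$ or if the pair is special. So (2) and (3) follow from~\eqref{eq:Q}.
\end{proof}

\subsection{The fine lift}

\begin{lemma}\label{lem:fine}
For all small $k>0$ there is a lift $y\colon\cG\to L^2(\Gamma\times\Gamma\times\R)$ with $|\dot y|^2=\frac12$ and
\begin{equation}\label{eq:separation}
k^2|y_{v'}-y_v|^2\ge\tfrac15\,e^{-2kL\,T(v,v')},
\end{equation}
such that the function
\[
E(v,v')=\langle\ddot y_v,y_{v'}-y_v\rangle+\tfrac{k^2}2|y_{v'}-y_v|^2
\]
has the following properties, with constants and exponents independent of $k$ and $v$.
\begin{enumerate}
\item $|E|\le C$, and $|E(v,v^s)|\le Ck\log\cosh s$.
\item For each $D$, the function $E(v,\cdot)$ is H\"older on $\{v':d_X(x_v,x_{v'})\le D\}$.
\end{enumerate}
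\end{lemma}

\begin{proof}
The group acts diagonally on $\Gamma\times\Gamma$ and trivially on $\R$. Fix a large $t_0$. For $\psi\in L^2(\R)$ define
\[
j_v\psi(g,h,t')=\psi(t)\,\theta_g(v[t-t_0])\,\theta_h(v[t+t_0]),\qquad\text{where }t=t'+t_v(g).
\]
Since $\sum\theta_g^2=1$, the map $j_v$ is a linear isometry. As $t_0$ is large, we have $t_v(g)<t_v(h)$ on the support of $j_v\psi$, and the opposite inequality on the support of $j_{\bar v}\psi$. Hence
\[
J_v\psi=\tfrac1{\sqrt2}\bigl(j_v\psi+j_{\bar v}\check\psi\bigr),\qquad\check\psi(t)=\psi(-t),
\]
is also a linear isometry. It is equivariant and strongly continuous in $v$. It satisfies $J_{\bar v}\psi=J_v\check\psi$ and $J_{\phi_av}\psi=J_v(\psi(\cdot-a))$, and it preserves disjointness of supports. On the support of $J_v\psi$, the point $go$ is uniformly close to $v[t]$ for some $t$ in the support of $\psi$.

Let $n$ be a smooth even convex function with $n(t)=|t|$ for $|t|\ge1$, and take $\psi=e^{-kn}$. Then $\psi''=k^2\psi-k\omega$, where $\omega$ is even, supported in $[-1,1]$, and bounded independently of $k$. Put $y_v=AJ_v\psi$, where $A^2\|\psi'\|^2=\frac12$. This is a lift with $|\dot y|^2=\frac12$, and $kA^2\to\frac12$ as $k\to0$.

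Write $T=T(v,v')$. By (G2), the part of $y_{v'}$ coming from one of the half-lines $\pm t\ge LT+C$ has support disjoint from that of $y_v$. So
\[
k^2|y_{v'}-y_v|^2\ge k^2A^2\int_{LT+C}^\infty e^{-2kt}\,dt=\tfrac12kA^2e^{-2kC}e^{-2kLT},
\]
which gives~\eqref{eq:separation} for small $k$.

Since $|y_v|$ is constant, $\langle y_v,y_{v'}-y_v\rangle=-\frac12|y_{v'}-y_v|^2$. Therefore
\[
E(v,v')=kA^2\,\langle J_v\omega,\;J_v\psi-J_{v'}\psi\rangle .
\]
On the support of $J_v\omega$, the points $go$ and $ho$ are uniformly close to $x_v$, and $t'$ is uniformly bounded. The functions $\psi$ are uniformly bounded and uniformly Lipschitz. This proves (2) and the bound $|E|\le C$. Finally,
\[
E(v,\phi_av)=kA^2\int\omega(t)\bigl(\psi(t)-\psi(t-a)\bigr)\,dt=O\bigl(k\min\{a^2,|a|\}\bigr),
\]
because $|\psi'|,|\psi''|\le Ck$ and $\int\omega\psi'=0$.
\end{proof}

\subsection{The convexity inequality}

For a lift $y$ with $|\dot y|<1$, put
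\begin{equation}\label{eq:data}
m(v)=1-|\dot y_v|^2,\qquad u(v)=\log f(v)+\tfrac12\log m(v),\qquad G_v=\ddot y_v/m(v).
\end{equation}
Up to scaling, $u$ and $G$ are the value and the gradient that the geodesic equation will impose on $U$.

\begin{proposition}\label{prop:main}
There are a lift $y$ with $m\ge\frac14$, with values in a multiple of the regular representation, a number $k>0$, and an invariant function $\sigma\colon\cG\to[-\delta,\delta]$, such that $\alpha_v=u(v)+\pi_{v,\sigma(v)}$ satisfies
\begin{equation}\label{eq:main}
\alpha_v(x_{v'})+\langle G_v,y_{v'}-y_v\rangle+\tfrac{k^2}2|y_{v'}-y_v|^2\le u(v')\qquad\text{for all }v,v'\in\cG .
\end{equation}
\end{proposition}

\begin{proof}
Let $y=y^1\oplus y^2$, with $y^1$ from Lemma~\ref{lem:coarse} and $y^2$ from Lemma~\ref{lem:fine}. We will choose $D$ first, then $\eta\le\frac12$, and finally $k$. The function $m=\frac12-|\dot y^1|^2$ takes values in $[\frac14,\frac12]$ and does not depend on $k$. Put
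\[
R_v(s)=u(v^s)-\langle\ddot y^1_v,\,y^1_{v^s}-y^1_v\rangle/m(v).
\]
Suppose that $\eta$ is small in terms of $f$ and $\delta$. Then $|R_v'|,|R_v''|\le\delta/10$, by~\eqref{eq:slow} and Lemma~\ref{lem:coarse}(1). We take $\sigma(v)=R_v'(0)$. Define
\begin{align*}
\Phi_0(v,v')&=\alpha_v(x_{v'})-u(v')+E(v,v')/m(v),\\
\Phi(v,v')&=\Phi_0(v,v')+\langle\ddot y^1_v,\,y^1_{v'}-y^1_v\rangle/m(v)+\tfrac{k^2}2|y^1_{v'}-y^1_v|^2 .
\end{align*}
The left side of~\eqref{eq:main} minus the right side equals
\[
\Phi(v,v')-\tfrac{k^2}2\bigl(m(v)^{-1}-1\bigr)|y^2_{v'}-y^2_v|^2 .
\]
Write $T=T(v,v')$. Since $m\le\frac12$, by~\eqref{eq:separation} it suffices to prove
\begin{equation}\label{eq:goal}
\Phi(v,v')\le\tfrac1{10}\,e^{-2kLT}.
\end{equation}
For fixed $y^1$, the last term of $\Phi$ tends to $0$ uniformly as $k\to0$. We denote it by $o(1)$.

\emph{Step 1: if $v'$ has the same image as $v$, then $\Phi\le0$ for small $k$.} Reversing $v'$ does not change $\Phi$, so let $v'=v^s$. By Lemma~\ref{lem:penalty}(2),
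\[
\Phi(v,v^s)\le\bigl(R_v(0)+R_v'(0)s-R_v(s)\bigr)-\delta\log\cosh s+4|E(v,v^s)|+\tfrac{k^2}2|y^1_{v^s}-y^1_v|^2 .
\]
The first bracket is at most $\frac\delta{10}\min\{s^2/2,2|s|\}\le\frac\delta2\log\cosh s$. For fixed $y^1$, the last two terms are $O(k\log\cosh s)$.

\emph{Step 2: the parameters can be chosen so that $\Phi\le\frac1{20}$ everywhere.} By Lemmas~\ref{lem:penalty}(3) and~\ref{lem:fine}(1),
\[
\Phi_0(v,v')\le C_2-\delta\,d_X(x_v,x_{v'}),
\]
where $C_2>0$ is independent of $y^1$ and $k$. Put $D_0=(C_2+1)/\delta$.

Suppose that $d_X(x_v,x_{v'})\le D_0$ and $T>0$, and take $v_1$ as in (G1). Then $|y^1_{v_1}-y^1_v|=O(\eta)$, so Step~1 gives $\Phi_0(v,v_1)\le O(\eta^2)$. Now $\alpha_v$ is $1$-Lipschitz, $f$ and $E(v,\cdot)$ are H\"older, and $m$ varies by at most $\eta^2$. Hence
\[
\Phi_0(v,v')\le C_3\,(e^{-\nu T}+\eta^2),
\]
with $C_3$ and $\nu>0$ independent of $y^1$ and $k$. Choose $D\ge D_0$ with $C_3e^{-\nu D}\le\frac1{40}$. Lemma~\ref{lem:coarse} now gives the following bounds.
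\begin{itemize}
\item If $d_X(x_v,x_{v'})\ge D_0$, then $\Phi\le-1+4\eta+o(1)$.
\item If $d_X(x_v,x_{v'})\le D_0$ and $T\le D$, then $\Phi\le C_2-2D+o(1)$.
\item If $d_X(x_v,x_{v'})\le D_0$ and $T\ge D$, then $\Phi\le\frac1{40}+C_3\eta^2+4\eta+o(1)$.
\end{itemize}
Fix $\eta$ small, and with it $y^1$. For small $k$, the first two bounds are negative and the third is at most $\frac1{20}$.

\emph{Step 3: conclusion.} Now that $y^1$ is fixed, $\Phi(v,\cdot)$ is H\"older on each set $\{d_X(x_v,x_{v'})\le C\}$, uniformly in $v$ and $k$. By (G1) and Step~1,
\[
\Phi(v,v')\le C_4\,e^{-\nu'T}
\]
when $d_X(x_v,x_{v'})\le D_0$ and $T>0$, with $C_4\ge1$ and $\nu'>0$ independent of $k$. By Step~2, this bound holds for the remaining pairs too. Put $\vartheta=2kL/\nu'$, which lies in $(0,1)$ for small $k$. Then
\[
\Phi\le\min\bigl\{\tfrac1{20},\,C_4e^{-\nu'T}\bigr\}\le\bigl(\tfrac1{20}\bigr)^{1-\vartheta}C_4^\vartheta\,e^{-2kLT}.
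\]
This gives~\eqref{eq:goal} for small $k$.
\end{proof}

\section{Strongly hyperbolic metrics are realized in negative curvature}\label{sec:realization}

Let $y\colon\cG\to\cH$, $k$ and $\alpha_v$ be as in Proposition~\ref{prop:main}. Let $\HH=\cH\times(0,\infty)$ be the upper half-space, with the hyperbolic metric $(|dy|^2+dh^2)/h^2$. The group $\Gamma$ acts on $\HH$ and fixes $q_0=(0,1)$. Let $B$ be the closed unit ball about $q_0$.

For small $\eps>0$, put $q_v=(\eps y_v,1)$ and $c=k^2/(2\eps^2)$. The curve $t\mapsto q_{\phi_tv}$ has covariant acceleration $\nabla_t\dot q=(\eps\ddot y,\eps^2|\dot y|^2)$. Define
\begin{equation}\label{eq:V}
V_v=\frac{\nabla_t\dot q}{\eps^2m(v)}=\Bigl(\frac{G_v}\eps,\frac{|\dot y_v|^2}{m(v)}\Bigr),\qquad
p_v=\exp_{q_v}(-V_v/c),\qquad F_v=\tfrac c2\,d_\HH(\cdot,p_v)^2 .
\end{equation}
The gradient of $F_v$ at $q_v$ is $V_v$. The points $q_v$ and $p_v$ are within $O(\eps)$ of $q_0$. Fix $\eps$ so small that $c\ge1$ and that these points lie in the interior of $B$, at height at least $\frac12$. Put
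\begin{equation}\label{eq:U}
U_v(x,q)=\log\eps+\alpha_v(x)+F_v(q)-F_v(q_v),\qquad U=\sup_{v\in\cG}U_v .
\end{equation}

This family has the form~\eqref{eq:family}, and $U$ is $\Gamma$-invariant. Every point of $X$ is uniformly close to some $x_v$. So Lemma~\ref{lem:penalty} shows that $U$ is bounded, and that over a compact subset of $X$ only those $v$ in a compact subset of $\cG$ matter. Since $p_v$ is continuous in $v$, the family is admissible.

\begin{proposition}\label{prop:geodesic}
For each $v\in\cG$, the curve $\hat v(t)=(v[t],q_{\phi_tv})$ is a local geodesic of $Z_U$ with constant speed $\eps$.
\end{proposition}

\begin{proof}
Write $p_v=(\bar p,h)$. Then $\cosh d_\HH((y,1),p_v)=(|y-\bar p|^2+1+h^2)/(2h)$. The function $\frac12\arcosh^2$ is concave, with derivative at most $1$. Since $h\ge\frac12$, it follows that
\[
F_v(q_{v'})-F_v(q_v)\le\langle G_v,y_{v'}-y_v\rangle+c\,\eps^2|y_{v'}-y_v|^2 .
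\]
By~\eqref{eq:main}, $U_v(x_{v'},q_{v'})\le\log\eps+u(v')$ for all $v,v'$, with equality for $v=v'$. Hence $e^{2U}=\eps^2f^2m$ along $\hat v$. The curve $v[t]$ has speed $1/f$, so the squared speed of $\hat v$ is $\eps^2(m+|\dot y|^2)=\eps^2$.

Consider the smooth function $W(s,q)=U_{v^s}(v(s),q)$, and the Riemannian metric $e^{2W}ds^2+g_\HH$ on the Hilbert manifold $\R\times\HH$. Let $x$ be within $\frac12$ of $v(\R)$, and let $s=b_v(x)$. Then $b_{v^s}(x)=0$ and $d_X(x,v(s))\le1$. By Lemma~\ref{lem:penalty}(1),
\[
U(x,q)\ge U_{v^s}(x,q)\ge W(s,q).
\]
So the map $b_v\times\mathrm{id}$ does not increase the lengths of curves near $\hat v$. It preserves length along $\hat v$. It thus suffices to show that the image $(s(t),q(t))$ of $\hat v$ is a geodesic of $\R\times\HH$, since Riemannian geodesics minimize locally, also in Hilbert manifolds~\cite[Chapter~VIII]{Lan99}.

By~\eqref{eq:V}, the $\HH$-component of the acceleration of this curve is
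\[
\nabla_t\dot q-e^{2W}\dot s^2\,\nabla_\HH W=\nabla_t\dot q-\eps^2m\,V=0 .
\]
The acceleration is therefore a multiple of $\partial_s$. It is orthogonal to the velocity, because the speed is constant. As $\dot s\ne0$, it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:realization}]
The implication $(3)\Rightarrow(1)$ is~\cite[Theorem~5.1]{NS16}, and $(1)\Rightarrow(2)$ is Lemma~\ref{lem:potential}.

Assume (2). Replace $X$ by the thick space $\mathbb B^3\times_{\cosh}X$. By~\eqref{eq:sinh}, all its geodesic lines lie in $X$, so $\cG$ and the potential are unchanged. Define $U$ by~\eqref{eq:U}. By Proposition~\ref{prop:cat}, $Z_U$ is $\CAT(-\kappa)$ for some $\kappa>0$. Hence the local geodesics $\hat v$ minimize globally.

Let $z=(o,q_0)$. Given $g,h\in\Gamma$, choose $v\in\cG$ and $R\ge0$ with $v(0)$ and $v(R)$ uniformly close to $go$ and $ho$. Since $B$ and $U$ are bounded, Proposition~\ref{prop:geodesic} and~\eqref{eq:represents} give
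\begin{equation}\label{eq:orbit}
d_{Z_U}(gz,hz)=\eps\int_0^Rf(v^s)\,ds+O(1)=\eps\,d(g,h)+O(1).
\end{equation}
Let $Z$ be the closed convex hull of $\Gamma z$, with its metric multiplied by $1/\eps$. It is $\CAT(-\kappa\eps^2)$. By Proposition~\ref{prop:core}, it is proper and the action on it is geometric. This proves (3).
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{main:currents} and~\ref{main:walks}]
For a filling current $\mu$, the restriction of $d_\mu$ to an orbit lies in $D(\pi_1(S))$ and has stable lengths $i(\mu,\cdot)$; see~\cite[Section~2]{JMG26}. Apply Theorem~\ref{main:realization} with $X=\HH^2$. A bounded error does not change stable lengths, and in a $\CAT(0)$ space these are the translation lengths. This proves Corollary~\ref{main:currents}.

The Green metric of the random walk in Corollary~\ref{main:walks} lies in $D(\Gamma)$~\cite{BHM11} and is strongly hyperbolic~\cite{NS16}. Apply Theorem~\ref{main:realization} and rescale the space to be $\CAT(-1)$. By~\cite{BHM11}, the hitting measure is equivalent to the Patterson--Sullivan measure of any metric that agrees with the Green metric up to scale and bounded error.
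\end{proof}

\section{Negatively curved Riemannian metrics are dense}\label{sec:riemannian}

Recall that $[d_j]\to[d]$ in $\cD(\Gamma)$ means that, after rescaling, the ratio of the stable lengths of $d_j$ and $d$ tends to $1$, uniformly over the elements of infinite order.

\begin{proof}[Proof of Theorem~\ref{main:riemannian}]
Scale $M$ so that its universal cover $X$ has curvature at most $-1$. Green metrics are dense, so it suffices to approximate a strongly hyperbolic $d\in D(\Gamma)$. Take the function $U$ from the proof of Theorem~\ref{main:realization} and restrict it to $X\times B$. The curves $\hat v$ lie in this subset, so~\eqref{eq:orbit} holds for its length metric.

Fix $\eta>0$. By cocompactness, there is a finite union $I\subset\cG$ of $\Gamma$-orbits such that $\max_{v\in I}U_v\ge U-\eta$. Write each $U_v$, $v\in I$, in the form~\eqref{eq:family}. Since $\Gamma$ acts freely, we can make the following two changes equivariantly, altering each $U_v$ by at most $\eta$.

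First, replace the $\frac18$-semiconvex function of $x$ by a smooth $\frac14$-semiconvex function, using Riemannian convolution~\cite{GW79}. Second, recall that $\cH$ is a multiple of the regular representation. Move $p_v$ within $B$ so that its $\cH$-coordinate is a finitely supported vector in a fixed finite sum $\ell^2(\Gamma)^n\subset\cH$.

Let $U'$ be the regularized maximum of the new family, and let $d'$ be the corresponding orbit metric of $(o,q_0)$. Since $|U'-U|=O(\eta)$, the structure $[d']$ tends to $[d]$ as $\eta\to0$.

Choose nested finite index normal subgroups $\Gamma_j$ with trivial intersection. Push the finitely supported vectors forward to $\ell^2(\Gamma/\Gamma_j)^n$. For large $j$ this gives an equivariant family of points $p_v^j$ in the unit ball $B_j$ about $q_0$ in the finite-dimensional hyperbolic space $\ell^2(\Gamma/\Gamma_j)^n\times(0,\infty)$. Define $U_j$ in the same way as $U'$, using these points. The functions $U_j$ are invariant, and they are bounded on $X\times B_j$ uniformly in $j$. Lemma~\ref{lem:smooth} applies with $\Sigma=X$, because the left side of~\eqref{eq:smooth} is at least $\frac12$. So $(X\times B_j)/\Gamma$ is a ball bundle over $M$ with a smooth negatively curved metric and convex boundary. Let $d_j$ be the orbit metric of $(o,q_0)$.

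Fix $g\in\Gamma$. Almost minimizing curves from $(o,q_0)$ to $(go,q_0)$ lie over a compact subset of $X$ independent of $j$. Over that set only finitely many $v\in I$ matter, again independently of $j$. Projecting such a curve to the convex hull of $q_0$ and these points $p_v^j$ does not increase its length. So $d_j(1,g)$ depends on $j$ only through the mutual distances of finitely many points. These distances agree with those of $q_0$ and the $p_v$ for large $j$. Hence $d_j(1,g)=d'(1,g)$ for large $j$.

All these orbit metrics dominate a fixed multiple of the orbit metric of $X$. They come from length spaces in which the orbit is $C$-dense, with $C$ independent of $j$. Given $R$, for large $j$ we therefore have $d_j=d'$ whenever either is at most $R+2C$. Cut almost minimizing curves into pieces of length $R$. This shows that the stable lengths of $d_j$ and $d'$ agree up to a factor $1+2C/R$. Thus $[d_j]\to[d']$.
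\end{proof}

The rank of the bundle grows along this approximation. We do not know whether infinite dimension is needed for exact realization.

\begin{question}
For which strongly hyperbolic $d\in D(\Gamma)$ can the space $Z$ in Theorem~\ref{main:realization} be taken finite-dimensional? Can the Green metric of a finitely supported random walk on a surface group be realized by a smooth negatively curved manifold with convex boundary?
\end{question}

\end{document}
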